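\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
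\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\StMod}{\mathsf{StMod}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widehat{\mathrm{H}}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\threestars}{\medbreak\begin{center}*\ *\ *\end{center}\medbreak}

\begin{document}

\title{Relative projectivity and compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the stable module category of a finite group, relative to a collection of subgroups, is compactly generated. Unless the category is zero, this happens exactly when all these subgroups have cyclic Sylow subgroups at the characteristic of the field. In all other cases there is no generating set of any kind and Brown representability fails. We also give a geometric obstruction for projectivity relative to a module.
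\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $k$ a field of characteristic~$p>0$. Since Rickard's work~\cite{Ric97}, infinite-dimensional $kG$-modules have been a standard tool for studying finite-dimensional ones. The method depends on the fact that the stable category $\StMod(kG)$ of all modules is compactly generated. In particular, it satisfies Brown representability, which supplies adjoints and dualizing objects.

The theory of vertices suggests other stable categories. Given a collection $\cH$ of subgroups of~$G$, one factors out the maps which pass through a sum of modules induced from members of~$\cH$. The resulting category
\[
\StMod_{\cH}(kG)
\]
is triangulated, it has coproducts, and finite-dimensional modules are compact in it. The same holds for the category $\StMod_w(kG)$ obtained by factoring out all $w\otimes Y$, for a fixed finite-dimensional module~$w$. Carlson, Peng and Wheeler~\cite{CPW98} adapted Rickard's constructions to this setting.

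Are these categories compactly generated? The problem is discussed by Grime in~\cite{Gri07b}, who asks whether the finite-dimensional modules generate and, failing that, whether further compact objects are available. In~\cite{Gri07a} he gives examples where the finite-dimensional modules do not suffice. On the positive side, Grime and J{\o}rgensen~\cite{GJ11} prove compact generation relative to a subgroup with cyclic Sylow $p$-subgroups, over the algebraic closure of~$\mathbb{F}_p$. We settle the problem for all groups, all collections of subgroups and all fields.

\begin{Thm}[Theorem~\ref{thm:subgroups}]
\label{thm:subgroups-intro}
Let $\cH$ be a non-empty collection of subgroups of~$G$, each of index divisible by~$p$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item The Sylow $p$-subgroups of every member of~$\cH$ are cyclic.
\item The finite-dimensional modules generate $\StMod_{\cH}(kG)$.
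\item The category $\StMod_{\cH}(kG)$ is compactly generated.
\item The category $\StMod_{\cH}(kG)$ has a generating set.
\item The category $\StMod_{\cH}(kG)$ satisfies Brown representability.
\end{enumerate}
\end{Thm}

The assumption on the indices only excludes the zero category. In~(iv) we ask for no more than a set of objects whose suspensions detect zero. So when (i) fails the category is not well generated either, and no choice of infinite-dimensional generators repairs it.

For a general module~$w$ we do not obtain a classification, but we do obtain a necessary condition. It is phrased in terms of the support of~$w$, a closed subset of $\Proj \rH^*(G,k)$.

\begin{Thm}[Theorem~\ref{thm:support}]
\label{thm:support-intro}
If $\StMod_w(kG)$ has a generating set, or satisfies Brown representability, then the topological boundary of $\supp(w)$ is finite.
\end{Thm}

\threestars

The closest precedents concern homotopy categories of complexes. For abelian groups, the lack of generators was shown by Neeman~\cite[Appendix~E]{Nee01} and by Christensen and Hovey~\cite{CH02}. General rings were treated by \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{Sto10}, and by Modoi and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{MS12}. As in those works, the task is to construct, for arbitrarily large cardinals~$\lambda$, a non-zero object which receives no non-zero map from anything of size less than~$\lambda$. We use a graded variant of Walker's abelian groups~\cite{Wal74}, whose transfinite heights also serve to produce large counterexamples in~\cite{BS13}.

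The difficulty specific to our setting is to show that the object is not zero. It is a union of relatively projective submodules, so small test modules cannot see it. Support varieties do not see it either, for a proper subgroup may contain every elementary abelian $p$-subgroup of~$G$. We construct instead a module with a Tate cohomology class which has height at least~$\lambda$ with respect to some $\zeta\in\rH^*(G,k)$, and which survives the inversion of~$\zeta$. Higman's criterion, evaluated on that class, leads to a contradiction.

Section~\ref{se:prelims} fixes notation. In Section~\ref{se:local} we reduce the negative statements to the construction of certain modules, and we treat the cyclic case. The classes of large height appear in Section~\ref{se:height}. We then prove the two theorems in Sections~\ref{se:subgroups} and~\ref{se:support}, which are independent of one another.

\section{Preliminaries}
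\label{se:prelims}

\begin{Conv}
Groups are finite and $k$ is a field of characteristic~$p>0$. Modules may have any dimension. Unadorned tensor products are over~$k$, with the diagonal action. The letter~$\lambda$ always denotes an uncountable regular cardinal larger than~$|k|$. Once $\lambda$ is fixed, \emph{small} means of cardinality less than~$\lambda$. A small subset of a $kG$-module generates a small submodule. We allow global choice when defining functors on large categories.
\end{Conv}

\begin{Def}
Let $\mathscr{T}$ be a triangulated category with coproducts. A set of objects \emph{generates}~$\mathscr{T}$ if every non-zero object receives a non-zero morphism from some shift of one of its members. We say that $\mathscr{T}$ satisfies \emph{Brown representability} if every cohomological functor from $\mathscr{T}^{\mathrm{op}}$ to abelian groups which turns coproducts into products is representable. Compactly generated categories have this property~\cite[Chapter~8]{Nee01}.
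\end{Def}

\begin{Rec}
\label{rec:cohomology}
We write $\Sigma$ for the suspension of the ordinary stable category $\StMod(kG)$. Tate cohomology $\tH^n(G,M)$ is the group of morphisms $k\to\Sigma^nM$ in that category. It commutes with direct sums, it is small when $M$ is small, and it agrees with $\rH^n(G,M)$ for $n>0$.

We use the Evens--Venkov theorem in the following form~\cite[\S4.2]{Ben98}. The algebra $\rH^*(G,k)$ is finitely generated, and $\rH^*(G,A)$ is a finitely generated module over it whenever $A$ is finite-dimensional. In particular, the cohomology of any subgroup is finitely generated over $\rH^*(G,k)$.
\end{Rec}

\begin{Rec}
\label{rec:relative}
Let $w\neq0$ be a finite-dimensional $kG$-module. A module is \emph{$w$-projective} if it is a direct summand of $w\otimes Y$ for some~$Y$. Projective modules are $w$-projective. The category $\StMod_w(kG)$ has all modules as objects, and its morphism groups $\Hom_w(Y,X)$ are obtained by factoring out the homomorphisms which pass through a $w$-projective. It is triangulated; see~\cite{CPW98}.

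A homomorphism $Y\to X$ passes through a $w$-projective exactly when it extends along the coevaluation $Y\to w^*\otimes w\otimes Y$. Thus there is an exact sequence
\[
\Hom_{kG}(w^*\otimes w\otimes Y,X)\to\Hom_{kG}(Y,X)\to\Hom_w(Y,X)\to0.
\]
It follows that direct sums of modules are coproducts in $\StMod_w(kG)$ and that finite-dimensional modules are compact.
\end{Rec}

\begin{Not}
For a non-empty collection~$\cH$ of subgroups we take $w=\bigoplus_{H\in\cH}k[G/H]$, and we speak of $\cH$-projectives and of $\StMod_{\cH}(kG)$. If $\cH=\{Q\}$ we say $Q$-projective. The transfer $\Tr_H^G\colon M^H\to M^G$ is given by summing over coset representatives. By Higman's criterion, $X$ is $\cH$-projective if and only if
\begin{equation}
\label{eq:Higman}
\id_X=\sum_{H\in\cH}\Tr_H^G(f_H)\qquad\text{for some }f_H\in\End_{kH}(X).
\end{equation}
\end{Not}

\section{Local projectivity and generators}
\label{se:local}

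Both of our negative results will follow from the existence of modules of the following kind.

\begin{Def}
A module~$X$ is \emph{$\lambda$-locally $w$-projective} if $\Hom_w(Y,X)=0$ for every small module~$Y$. This is the case, for instance, if every small subset of~$X$ lies in a $w$-projective submodule.
\end{Def}

The second half of the next proof follows~\cite{CN09} and~\cite{MS12}.

\begin{Lem}
\label{lem:no-generators}
Suppose that for every~$\lambda$ there is a $\lambda$-locally $w$-projective module~$X_\lambda$ which is not $w$-projective. Then $\StMod_w(kG)$ has no generating set and does not satisfy Brown representability.
\end{Lem}

\begin{proof}
Each $X_\lambda$ is non-zero in $\StMod_w(kG)$. Given a set of objects, choose $\lambda$ so that all their shifts are represented by small modules. None of these shifts has a non-zero morphism to~$X_\lambda$, so the set does not generate.

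Now consider
\[
\Phi(Y)=\prod_\lambda\Hom_w(Y,X_\lambda).
\]
The factors with $\lambda>|Y|$ vanish, so $\Phi$ takes values in abelian groups. It is cohomological and turns coproducts into products. If it were represented by~$Z$, then every $X_\lambda$ would be a retract of~$Z$, by Yoneda's lemma. For $\lambda>|Z|$ the retraction $Z\to X_\lambda$ is zero, which is impossible.
\end{proof}

In the cyclic case there are no such modules. Compact generation in this case is due to Grime and J{\o}rgensen~\cite{GJ11}, for one subgroup and $k=\overline{\mathbb{F}}_p$. We include a direct proof in the generality we need.

\begin{Prop}
\label{prop:cyclic}
If every member of~$\cH$ has cyclic Sylow $p$-subgroups, then the finite-dimensional modules generate $\StMod_{\cH}(kG)$.
\end{Prop}

\begin{proof}
Replacing each member of~$\cH$ by one of its Sylow $p$-subgroups does not change the $\cH$-projectives. Every module over a cyclic $p$-group is a direct sum of cyclic modules, of which there are finitely many. Hence there is a finite-dimensional $kG$-module~$U$ such that the $\cH$-projectives are the summands of direct sums of copies of~$U$.

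Suppose that $X$ receives no non-zero morphism from a finite-dimensional module in $\StMod_{\cH}(kG)$. Then every homomorphism from a finite-dimensional module to~$X$ lifts along the evaluation map $\bigoplus_{\Hom_{kG}(U,X)}U\to X$. In other words, this map is a pure epimorphism. Its source is $\Sigma$-pure-injective, as $U$ is finite-dimensional, and pure submodules of $\Sigma$-pure-injective modules are direct summands~\cite[Chapter~8]{JL89}. So the map splits and $X$ is $\cH$-projective.
\end{proof}

\section{Classes of transfinite height}
\label{se:height}

We begin with graded modules over $R=k[t]$, where $t$ has even degree $d>0$. Groups return in the second half of the section.

\begin{Rec}
\label{rec:height}
For a graded $R$-module~$E$ and an ordinal~$\alpha$, define $t^\alpha E$ by $t^0E=E$ and $t^{\alpha+1}E=t\cdot t^\alpha E$, taking intersections at limit ordinals. This descending chain stabilizes at the largest graded submodule~$D$ with $tD=D$, which we denote by $\Div E$. If $E$ is small then $t^\lambda E=\Div E$. The submodules $t^\alpha E$ and $\Div E$ are preserved by homogeneous $R$-linear maps, and their formation commutes with direct sums. We call $E$ \emph{reduced} if $\Div E=0$. An element is \emph{torsion} if it is killed by a power of~$t$.
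\end{Rec}

\begin{Cons}
\label{cons:Walker}
Fix~$\lambda$. We define a graded $R$-module~$W$, modelled on the groups of~\cite{Wal74}. For $n\geq0$, its component of degree~$-nd$ has a basis of symbols~$x_s$, indexed by the strictly decreasing sequences
\[
s=(\beta_1>\dots>\beta_n)
\]
of ordinals less than~$\lambda$. For $n>0$, the variable $t$ acts on this basis by deleting the last entry of~$s$. The rest of~$W$ is the free module~$Rx_\varnothing$ on the basis element of degree zero.
\end{Cons}

\begin{Lem}
\label{lem:Walker}
The module $W$ is reduced, $x_\varnothing$ belongs to $t^\lambda W$, and $W[t^{-1}]$ is free over $R[t^{-1}]$ on~$x_\varnothing$.
\end{Lem}

\begin{proof}
Suppose $\Div W\neq0$. Then there are non-zero homogeneous elements $z_0,z_1,\ldots$ of negative degree with $tz_{i+1}=z_i$. Every sequence occurring in~$z_i$ extends to one occurring in~$z_{i+1}$. This produces an infinite strictly decreasing sequence of ordinals, which is absurd.

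If the last entry of~$s$ is~$\beta$, then $x_s=tx_{(s,\gamma)}$ for every $\gamma<\beta$. Induction on~$\beta$ gives $x_s\in t^\beta W$. Therefore $x_\varnothing=tx_{(\beta)}$ lies in $t^{\beta+1}W$ for all $\beta<\lambda$, and so in~$t^\lambda W$.

Finally, $x_\varnothing$ is not torsion, and $t^nx_s=x_\varnothing$ when $s$ has length~$n$.
\end{proof}

\begin{Lem}
\label{lem:Tor}
Let $E$ be a graded $R$-module, finite-dimensional in each degree, such that $\Div E$ is torsion. Suppose given an exact sequence of graded $R$-modules and homogeneous maps
\[
0\to E\otimes_RW\to E'\to\Tor_1^R(E,W)\to0.
\]
Then $\Div E'$ is torsion.
\end{Lem}

\begin{proof}
A graded $R$-module which is finite-dimensional in each degree is a direct sum of shifts of the modules
\[
R,\qquad R/t^n,\qquad R[t^{-1}]/R,\qquad R[t^{-1}];
\]
see~\cite{Web85} or~\cite{CB15}. By assumption the last one does not occur in~$E$. For the first three, $\Tor_1^R(-,W)$ is, up to shift, a submodule of~$W$: respectively zero, the kernel of~$t^n$, and the torsion submodule. Hence $\Tor_1^R(E,W)$ is reduced, and $\Div E'=\Div(E\otimes_RW)$.

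Tensoring the same three modules with~$W$ gives $W$, $W/t^nW$ and a torsion module. The first two are reduced. So $E\otimes_RW$ is the direct sum of a reduced module and a torsion module, and its divisible part lies in the latter.
\end{proof}

\threestars

Let $G$ be a group and $\zeta\in\rH^d(G,k)$. We regard the Tate cohomology of any module as an $R$-module, with $t$ acting as~$\zeta$. Here is how we shall check the hypothesis of Lemma~\ref{lem:Tor}.

\begin{Not}
For a finite-dimensional $kG$-module~$A$, let $T(G,A)$ be the largest graded $\rH^*(G,k)$-submodule of $\rH^*(G,A)$ of Krull dimension at most one. It exists because $\rH^*(G,A)$ is noetherian.
\end{Not}

\begin{Lem}
\label{lem:T}
If $\zeta$ annihilates $T(G,A)$, then $\Div\tH^*(G,A)$ is torsion.
\end{Lem}

\begin{proof}
Put $D=\Div\tH^*(G,A)$. Multiplication by a homogeneous cohomology class is $R$-linear, so it preserves~$D$. Thus the part $D^{>0}$ of positive degree is a finitely generated $\rH^*(G,k)$-submodule of $\rH^*(G,A)$. Since $\zeta D=D$, the quotient $D^{>0}/\zeta D^{>0}$ lives in degrees $1,\ldots,d$. It follows that $D^{>0}$ has Krull dimension at most one, whence $\zeta D^{>0}=0$. Every element of~$D$ is carried into~$D^{>0}$ by a power of~$\zeta$.
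\end{proof}

\begin{Exa}
\label{exa:rank-two}
If $Q\simeq C_p\times C_p$, then $T(Q,k)=0$. Indeed, $\rH^*(Q,k)$ is finitely generated and free over a polynomial subring in two variables, so each of its non-zero submodules has Krull dimension two.
\end{Exa}

\begin{Cons}
\label{cons:M}
Choose a graded free resolution $0\to W_1\to W_0\to W\to0$ over~$R$, with homogeneous bases, such that one basis element of~$W_0$ maps to~$x_\varnothing$. Let $M_i$ be the direct sum of one copy of~$\Sigma^{-n}k$ for each basis element of~$W_i$ of degree~$n$. Substituting $\zeta$ for~$t$ in the matrix of $W_1\to W_0$ gives a morphism in $\StMod(kG)$. Complete it to a triangle
\[
M_1\to M_0\to M\to\Sigma M_1.
\]
The chosen basis element gives a morphism $a\colon k\to M$. We represent it by a fixed vector $a\in M^G$, and we also regard it as a class in $\tH^0(G,M)$.

Restricting the pair $(M,a)$ to a subgroup gives the pair constructed from the restriction of~$\zeta$.
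\end{Cons}

\begin{Prop}
\label{prop:M}
Let $(M,a)$ be as above and let $A$ be a finite-dimensional $kG$-module.
\begin{enumerate}[\rm(a)]
\item
\label{it:invert}
The map $\tH^*(G,A)\to\tH^*(G,A\otimes M)$ induced by $A\otimes a$ becomes bijective after inverting~$\zeta$.
\smallbreak
\item
\label{it:small}
Suppose that $\zeta$ annihilates $T(G,A)$. If a morphism $\psi\colon M\to A\otimes M$ in $\StMod(kG)$ factors through a direct sum of small modules, then the class $\psi a\in\tH^0(G,A\otimes M)$ is torsion.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $E=\tH^*(G,A)$. We have $\tH^*(G,A\otimes M_i)\cong E\otimes_RW_i$, so the triangle defining~$M$ yields an exact sequence
\begin{equation}
\label{eq:Kunneth}
0\to E\otimes_RW\to\tH^*(G,A\otimes M)\to\Tor_1^R(E,W)\to0,
\end{equation}
in which the last map has degree one. The map in~\eqref{it:invert} is $e\mapsto e\otimes x_\varnothing$. As $W[t^{-1}]$ is free on~$x_\varnothing$, this proves~\eqref{it:invert}.

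Taking $A=k$ in~\eqref{eq:Kunneth}, we find an $R$-linear map $W\to\tH^*(G,M)$ which sends $x_\varnothing$ to~$a$. By Lemma~\ref{lem:Walker},
\[
a\in t^\lambda\,\tH^*(G,M).
\]
Suppose that $\psi$ factors through $S=\bigoplus_iS_i$, with each $S_i$ small. The image of~$a$ in the cohomology of~$S$ lies in
\[
t^\lambda\,\tH^*(G,S)=\bigoplus_it^\lambda\,\tH^*(G,S_i)=\bigoplus_i\Div\tH^*(G,S_i)=\Div\tH^*(G,S).
\]
Consequently $\psi a\in\Div\tH^*(G,A\otimes M)$. This module is torsion, by Lemmas~\ref{lem:T} and~\ref{lem:Tor} applied to~\eqref{eq:Kunneth}.
\end{proof}

\begin{Not}
\label{not:S}
From now on, $S$ denotes the direct sum of all small submodules of~$M$, and $\sigma\colon S\to M$ the surjection given by the inclusions.
\end{Not}

\section{Projectivity relative to subgroups}
\label{se:subgroups}

The essential case is that of a group of order~$p^3$. We do not need to distinguish between the possible isomorphism types.

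\begin{Hyp}
\label{hyp:P}
Let $P$ be a group of order~$p^3$ with a subgroup $Q\simeq C_p\times C_p$. Being normal, $Q$ contains a subgroup~$C$ of order~$p$ which is central in~$P$. By Recollection~\ref{rec:cohomology}, we can choose $\zeta\in\rH^*(P,k)$, homogeneous of positive even degree, whose restriction to~$C$ is not nilpotent. This restriction is then invertible in $\tH^*(C,k)$. Fix~$\lambda$ and let $(M,a)$ be the pair of Construction~\ref{cons:M} for $P$ and~$\zeta$.
\end{Hyp}

\begin{Lem}
\label{lem:theta}
Under Hypothesis~\ref{hyp:P}, there is a $P$-invariant linear form $\theta\colon M^C\to k$ such that $\theta(a)=1$ and:
\begin{enumerate}[\rm(a)]
\item
\label{it:theta-transfer}
$\theta(\Tr_L^Q(m))=0$ for every subgroup $L<Q$ of order~$p$ and every $m\in M^L$;
\item
\label{it:theta-small}
$\theta(\psi(a))=0$ for every $\psi\in\End_{kQ}(M)$ which lifts $kQ$-linearly along $\sigma\colon S\to M$.
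\end{enumerate}
\end{Lem}

\begin{proof}
Apply Proposition~\ref{prop:M}\,\eqref{it:invert} to the group~$C$, where $\zeta$ is already invertible. It shows that $\tH^0(C,M)=M^C/\Tr_1^C(M)$ is one-dimensional, spanned by the class of~$a$. Let $\theta$ be the quotient map, normalized by $\theta(a)=1$. It is $P$-invariant because $P$ acts on this quotient and fixes~$a$.

If $L=C$, then $\theta(\Tr_L^Q(m))=p\,\theta(m)=0$. Otherwise $Q=L\times C$ and $\Tr_L^Q(m)=\Tr_1^C(m)$. This proves~\eqref{it:theta-transfer}.

For~\eqref{it:theta-small}, apply Proposition~\ref{prop:M}\,\eqref{it:small} to the group~$Q$ and to $A=k$, as Example~\ref{exa:rank-two} allows. The class of $\psi(a)$ in $\tH^0(Q,M)$ is killed by a power of~$\zeta$, so its restriction to~$C$ is zero.
\end{proof}

\begin{Cons}
\label{cons:X}
Let $K=\ker\sigma$, and let $\delta\in\Ext^1_{kP}(M,K)$ be the class of the extension $0\to K\to S\to M\to0$. Put $I=k[P/Q]$. We have $kP$-linear maps
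\[
k\xto{\ \nu\ }I\xto{\ \eps\ }k,
\]
where $\nu(1)$ is the sum of the cosets and $\eps$ is the augmentation. Note that $\eps\nu=p=0$. Define $X$ by an extension
\begin{equation}
\label{eq:X}
0\to I\otimes K\to X\xto{\ \pi\ }I\otimes M\to0
\end{equation}
whose class is $(\nu\otimes K)_*(\eps\otimes M)^*\delta$.
\end{Cons}

\begin{Prop}
\label{prop:p3}
Every small subset of~$X$ lies in a $Q$-projective submodule. However, $X$ is not projective relative to the collection of all proper subgroups of~$P$.
\end{Prop}

\begin{proof}
The image under~$\pi$ of a small subset lies in $I\otimes M'$ for some small submodule $M'\subseteq M$. The inclusion of~$M'$ lifts to~$S$, so $\delta$ vanishes on~$M'$ and \eqref{eq:X} splits over $I\otimes M'$. Our subset therefore lies in
\[
\pi^{-1}(I\otimes M')\simeq I\otimes(K\oplus M'),
\]
which is $Q$-projective.

Suppose now that $X$ is projective relative to the proper subgroups. Then~\eqref{eq:Higman} holds, with $H$ running through the maximal subgroups of~$P$. Since $\eps\nu=0$, the map $\nu\otimes M\colon M\to I\otimes M$ lifts to a $kP$-linear map $j\colon M\to X$. Consider the $kH$-linear maps
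\[
\varphi_H=\pi f_Hj\colon M\to I\otimes M.
\]
Their transfers add up to $\pi j=\nu\otimes M$. Let $e\colon I\to k$ be the coefficient of the trivial coset. It is $kQ$-linear and $e\nu=1$. Evaluating at the fixed vector~$a$ and applying $e\otimes M$, we obtain
\begin{equation}
\label{eq:a}
a=\sum_Hb_H,\qquad\text{where }\ b_H=(e\otimes M)\big(\Tr_H^P(\varphi_H(a))\big)\in M^Q.
\end{equation}
We claim that $\theta(b_H)=0$ for all~$H$. As $\theta(a)=1$, this contradicts~\eqref{eq:a}.

First let $H\neq Q$. Then $P=QH$ and $L=Q\cap H$ has order~$p$. Representatives for~$Q/L$ are also representatives for~$P/H$. Since $e$ is $kQ$-linear, we get
\[
b_H=\Tr_L^Q\big((e\otimes M)\varphi_H(a)\big),
\]
and Lemma~\ref{lem:theta}\,\eqref{it:theta-transfer} applies.

Now let $H=Q$. The group $Q$ acts trivially on~$I$, so we can write $\varphi_Q(a)=\sum_{g\in P/Q}g\otimes m_g$ with $m_g\in M^Q$. Then $b_Q=\sum_gg^{-1}m_g$. By invariance of~$\theta$,
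\[
\theta(b_Q)=\sum_g\theta(m_g)=\theta(\psi(a)),\qquad\text{where }\ \psi=(\eps\otimes M)\varphi_Q\in\End_{kQ}(M).
\]
By its definition $\varphi_Q$ lifts to~$X$. Hence $(\nu\otimes K)_*\psi^*\delta=0$ in $\Ext^1_{kQ}(M,I\otimes K)$. Applying $(e\otimes K)_*$ gives $\psi^*\delta=0$. So $\psi$ lifts $kQ$-linearly to~$S$, and Lemma~\ref{lem:theta}\,\eqref{it:theta-small} gives $\theta(b_Q)=0$.
\end{proof}

It remains to inflate and induce.

\begin{Prop}
\label{prop:general}
Let $\cH$ be a collection of subgroups of~$G$, each of index divisible by~$p$. Suppose that some member of~$\cH$ has non-cyclic Sylow $p$-subgroups. Then for every~$\lambda$ there is a $\lambda$-locally $\cH$-projective $kG$-module which is not $\cH$-projective.
\end{Prop}

\begin{proof}
Among the non-cyclic $p$-subgroups of~$G$ which are conjugate to a subgroup of a member of~$\cH$, choose one, say~$Q$, of largest order. It is not a Sylow subgroup of~$G$, so it has index~$p$ in some $p$-subgroup~$P$. By the choice of~$Q$, no conjugate of~$P$ lies in a member of~$\cH$.

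The Frattini quotient of~$Q$ is a representation of the $p$-group~$P$ over~$\mathbb{F}_p$, of dimension at least two. It thus has a quotient of dimension two. This gives a normal subgroup~$N$ of~$P$, contained in~$Q$, with $Q/N\simeq C_p\times C_p$. Let $X$ be the module of Proposition~\ref{prop:p3} for $Q/N<P/N$, viewed as a $kP$-module.

We check that $X$ is still not projective relative to the proper subgroups of~$P$. Otherwise~\eqref{eq:Higman} holds with $H$ running through the maximal subgroups of~$P$. If $H$ does not contain~$N$, then $HN=P$, so that $f_H$ is $kP$-linear and $\Tr_H^P(f_H)=pf_H=0$. The remaining terms express $\id_X$ as a sum of transfers from maximal subgroups of~$P/N$, contrary to Proposition~\ref{prop:p3}.

Consider $Y=\Ind_P^GX$. Every small subset of~$Y$ lies in $\Ind_P^GX'$ for some $Q$-projective submodule $X'\subseteq X$. Hence $Y$ is $\lambda$-locally $\cH$-projective. Suppose that $Y$ were $\cH$-projective. By the Mackey formula, its restriction to~$P$ would be projective relative to the subgroups $P\cap gHg^{-1}$, for $g\in G$ and $H\in\cH$. These are all proper. This is impossible, since $X$ is a direct summand of that restriction.
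\end{proof}

\begin{Thm}
\label{thm:subgroups}
Let $\cH$ be a non-empty collection of subgroups of~$G$, each of index divisible by~$p$. If every member of~$\cH$ has cyclic Sylow $p$-subgroups, then $\StMod_{\cH}(kG)$ is compactly generated by the finite-dimensional modules. Otherwise it has no generating set and does not satisfy Brown representability.
\end{Thm}

\begin{proof}
The first statement is Proposition~\ref{prop:cyclic}, together with Recollection~\ref{rec:relative}. The second follows from Proposition~\ref{prop:general} and Lemma~\ref{lem:no-generators}.
\end{proof}

Since compact generation implies both (iv) and~(v) of Theorem~\ref{thm:subgroups-intro}, that theorem follows.

\begin{Exa}
Let $P$ be a non-trivial $p$-group and let $\cH$ consist of its proper subgroups. The finite-dimensional indecomposables which survive in $\StMod_{\cH}(kP)$ are those with vertex~$P$. The only minimal non-cyclic $p$-groups are $C_p\times C_p$ and the quaternion group~$Q_8$. So $\StMod_{\cH}(kP)$ has a generating set exactly when $P$ is cyclic or one of these two groups.
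\end{Exa}

\begin{Cor}
In the second case of Theorem~\ref{thm:subgroups}, the triangulated category $\StMod_{\cH}(kG)$ is not the homotopy category of any cofibrantly generated stable model category.
\end{Cor}

\begin{proof}
Such a homotopy category has a generating set~\cite[Theorem~7.3.1]{Hov99}.
\end{proof}

\section{Projectivity relative to a module}
\label{se:support}

Let $w\neq0$ be a finite-dimensional $kG$-module. Transfers will now be replaced by the fibre of the coevaluation of~$w$. All triangles and morphisms in this section are taken in the ordinary stable category $\StMod(kG)$.

\begin{Rec}
\label{rec:support}
For a finite-dimensional module~$A$, let $J(A)\subseteq\rH^*(G,k)$ be the annihilator of $\id_A$ in $\Ext^*_{kG}(A,A)$. The support $\supp(A)$ is the closed subset of $\Proj\rH^*(G,k)$ defined by~$J(A)$. We have $\supp(A^*)=\supp(A)$, and the tensor product theorem says that
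\[
\supp(A\otimes A')=\supp(A)\cap\supp(A').
\]
See~\cite[\S5.7]{Ben98}, and~\cite{BIK11} for arbitrary fields. The \emph{boundary} of $\supp(A)$ is the complement of its interior in $\supp(A)$, the interior being taken in $\Proj\rH^*(G,k)$.
\end{Rec}

\begin{Rec}
\label{rec:xi}
Put $B=w^*\otimes w$. Following~\cite[\S8]{BS21}, complete the coevaluation~$\nu$ to a triangle of finite-dimensional modules
\begin{equation}
\label{eq:xi}
\Sigma^{-1}B\xto{\ \partial\ }F\xto{\ \xi\ }k\xto{\ \nu\ }B.
\end{equation}
The morphism $\nu\otimes w$ is a split monomorphism, so $\xi\otimes w=0$. Hence $\xi\otimes Y=0$ for every $w$-projective module~$Y$, and in particular for $Y=B$.
\end{Rec}

\begin{Thm}
\label{thm:support}
Suppose that the boundary of $\supp(w)$ is infinite. Then for every~$\lambda$ there is a $\lambda$-locally $w$-projective module which is not $w$-projective. In particular, $\StMod_w(kG)$ has no generating set and does not satisfy Brown representability.
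\end{Thm}

We isolate the part of the proof which involves supports.

\begin{Lem}
\label{lem:interior}
Let $\mathfrak{p}\in\supp(w)$, and let $z\notin\mathfrak{p}$ be a cohomology class of even degree~$n$. Suppose that there is a morphism $g_0\colon F\to\Sigma^{n-1}B$ such that
\[
(F\otimes\nu)\circ(z\cdot\id_F-\partial g_0)=0.
\]
Then $\mathfrak{p}$ lies in the interior of $\supp(w)$.
\end{Lem}

\begin{proof}
We omit even suspensions from the names of morphisms. By~\eqref{eq:xi}, the morphism $z\cdot\id_F-\partial g_0$ factors through $F\otimes\xi$, so it vanishes after tensoring with~$B$. Let $L$ be the cone of $\partial g_0\colon F\to\Sigma^nF$. Then $B\otimes L$ is a cone of $z\cdot\id_{B\otimes F}$, and is therefore killed by~$z^2$. So $\mathfrak{p}\notin\supp(B\otimes L)$. As $\mathfrak{p}\in\supp(w)=\supp(B)$, the tensor product theorem gives $\mathfrak{p}\notin\supp(L)$.

Choose $y\notin\mathfrak{p}$, homogeneous of positive even degree, with $y\cdot\id_L=0$. Then $y\cdot\id_F$ factors through~$\partial g_0$, and $\xi\partial=0$ gives $y\cdot\xi=0$. By~\eqref{eq:xi} again, the morphism $y\colon k\to\Sigma^{|y|}k$ factors through~$B$. It follows that $J(B)\,y=0$. Thus every prime not containing~$y$ contains~$J(B)$. These primes form an open neighbourhood of~$\mathfrak{p}$ inside $\supp(w)$.
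\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
The boundary is closed and infinite, so it contains a prime~$\mathfrak{p}$ such that $\rH^*(G,k)/\mathfrak{p}$ has Krull dimension at least two. Put $A=F^*\otimes F\otimes B$. Since $T(G,A)$ has dimension at most one, its annihilator is not contained in~$\mathfrak{p}$. So we can choose $\zeta\notin\mathfrak{p}$, homogeneous of positive even degree, which annihilates $T(G,A)$.

Let $(M,a)$ be as in Construction~\ref{cons:M}, and complete the map of Notation~\ref{not:S} to a triangle
\[
S\xto{\ \sigma\ }M\xto{\ \rho\ }N\to\Sigma S.
\]
Put $u=F\otimes\nu\otimes\rho$ and $v=u\circ(\partial\otimes M)$. Let $X$ be the cone of~$v$. We obtain a morphism of triangles
\begin{equation}
\label{eq:ladder}
\vcenter{\xymatrix@C=3em{
\Sigma^{-1}B\otimes M \ar[r]^-{\partial\otimes M} \ar@{=}[d]
& F\otimes M \ar[r]^-{\xi\otimes M} \ar[d]^-{u}
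& M \ar[r]^-{\nu\otimes M} \ar[d]^-{j}
& B\otimes M \ar@{=}[d]
\\
\Sigma^{-1}B\otimes M \ar[r]^-{v}
& F\otimes B\otimes N \ar[r]^-{\iota}
& X \ar[r]^-{\pi}
& B\otimes M.
}}
\end{equation}

Let us show that $X$ is $\lambda$-locally $w$-projective. We have $v=((F\otimes\nu)\partial)\otimes\rho$ and $\rho\sigma=0$. Hence $B\otimes\sigma$ lifts along~$\pi$ to a morphism $s\colon B\otimes S\to X$. Let $f\colon Y\to X$ be a morphism with $Y$ small. A homomorphism representing~$\pi f$ takes values in $B\otimes M'$ for some small submodule $M'\subseteq M$. So $\pi f=(B\otimes\sigma)f'$ for some~$f'$, and $f-sf'$ factors through~$\iota$. Therefore $f$ factors, in $\StMod(kG)$, through the $w$-projective module
\[
(B\otimes S)\oplus(F\otimes B\otimes N).
\]
As projective modules are $w$-projective, $f$ vanishes in $\StMod_w(kG)$.

Suppose that $X$ is itself $w$-projective. Then $\xi\otimes X=0$, and~\eqref{eq:ladder} gives
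\[
\iota u=j\circ(\xi\otimes M)=(\xi\otimes X)\circ(F\otimes j)=0.
\]
So $u=vg$ for some $g\colon F\otimes M\to\Sigma^{-1}B\otimes M$. This equation says that
\[
\psi=(F\otimes\nu\otimes M)\circ\big(\id-(\partial\otimes M)g\big)\colon F\otimes M\to F\otimes B\otimes M
\]
is killed by $F\otimes B\otimes\rho$. Hence $\psi$ factors through $F\otimes B\otimes S$. Its adjoint $M\to A\otimes M$ factors through $A\otimes S$, which is a direct sum of small modules. By Proposition~\ref{prop:M}\,\eqref{it:small}, the morphism $\psi\circ(F\otimes a)$ is killed by a power of~$\zeta$.

We finally remove~$M$ from the picture. Proposition~\ref{prop:M}\,\eqref{it:invert}, applied to the module $F^*\otimes\Sigma^{-1}B$, provides an integer $m\geq0$ and a morphism $g_0\colon F\to\Sigma^{m|\zeta|-1}B$ such that
\[
\zeta^m\cdot g\circ(F\otimes a)=(\Sigma^{-1}B\otimes a)\circ g_0.
\]
Substituting in the definition of~$\psi$, we get
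\[
\zeta^m\cdot\psi\circ(F\otimes a)=(F\otimes B\otimes a)\circ(F\otimes\nu)\circ(\zeta^m\cdot\id_F-\partial g_0).
\]
The left-hand side is torsion. By the same proposition, now applied to~$A$, so is $(F\otimes\nu)\circ(\zeta^m\cdot\id_F-\partial g_0)$. After increasing~$m$ and multiplying~$g_0$ by the corresponding power of~$\zeta$, this morphism is zero. Lemma~\ref{lem:interior} with $z=\zeta^m$ then places $\mathfrak{p}$ in the interior of $\supp(w)$, contrary to its choice.

So $X$ is not $w$-projective. The last assertion follows from Lemma~\ref{lem:no-generators}.
\end{proof}

\begin{Exa}
Let $G$ be an elementary abelian $p$-group. Then $\Proj\rH^*(G,k)$ is irreducible, so every proper closed subset is its own boundary. If $\StMod_w(kG)$ has a generating set, the support of~$w$ must be finite or everything. In rank at least three this excludes, for instance, all Carlson modules~$L_\eta$ with $\eta$ a non-nilpotent class of positive degree.
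\end{Exa}

\begin{Rem}
The condition in Theorem~\ref{thm:support-intro} is not sufficient. Take $G=C_{p^2}\times C_p$ and $w=k[G/Q]$ with $Q\simeq C_p\times C_p$. The support of~$w$ is everything, so its boundary is empty, and yet $\StMod_w(kG)$ has no generating set by Theorem~\ref{thm:subgroups}. That theorem decides the matter for every permutation module~$w$. We do not know a necessary and sufficient condition for the other modules whose support has finite boundary.
\end{Rem}

\begin{thebibliography}{CPW98}

\bibitem[Ben98]{Ben98}
David~J. Benson.
\newblock {\em Representations and cohomology II: Cohomology of groups and modules}.
\newblock Cambridge University Press, second edition, 1998.

\bibitem[BIK11]{BIK11}
David~J. Benson, Srikanth~B. Iyengar, and Henning Krause.
\newblock Stratifying modular representations of finite groups.
\newblock {\em Ann. of Math. (2)}, 174:1643--1684, 2011.

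\bibitem[B\v{S}13]{BS13}
Silvana Bazzoni and Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock On the abelianization of derived categories and a negative solution to Rosick\'y's question.
\newblock {\em Compos. Math.}, 149:125--147, 2013.

\bibitem[BS21]{BS21}
Paul Balmer and Greg Stevenson.
\newblock Relative stable categories and birationality.
\newblock {\em J. Lond. Math. Soc. (2)}, 104:1765--1794, 2021.

\bibitem[CB15]{CB15}
William Crawley-Boevey.
\newblock Decomposition of pointwise finite-dimensional persistence modules.
\newblock {\em J. Algebra Appl.}, 14:1550066, 2015.

\bibitem[CH02]{CH02}
J.~Daniel Christensen and Mark Hovey.
\newblock Quillen model structures for relative homological algebra.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 133:261--293, 2002.

\bibitem[CN09]{CN09}
Carles Casacuberta and Amnon Neeman.
\newblock Brown representability does not come for free.
\newblock {\em Math. Res. Lett.}, 16:1--5, 2009.

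\bibitem[CPW98]{CPW98}
Jon~F. Carlson, Chuang Peng, and Wayne~W. Wheeler.
\newblock Transfer maps and virtual projectivity.
\newblock {\em J. Algebra}, 204:286--311, 1998.

\bibitem[GJ11]{GJ11}
Matthew Grime and Peter J{\o}rgensen.
\newblock Compactly generated relative stable categories.
\newblock {\em Algebr. Represent. Theory}, 14:247--251, 2011. See also arXiv:0808.3119.

\bibitem[Gri07a]{Gri07a}
Matthew Grime.
\newblock Finite dimensional modules and perpendicular subcategories.
\newblock Preprint, arXiv:0708.3329, 2007.

\bibitem[Gri07b]{Gri07b}
Matthew Grime.
\newblock The correct relatively stable category for idempotent modules.
\newblock Preprint, arXiv:0708.3741, 2007.

\bibitem[Hov99]{Hov99}
Mark Hovey.
\newblock {\em Model categories}, volume~63 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 1999.

\bibitem[JL89]{JL89}
Christian~U. Jensen and Helmut Lenzing.
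\newblock {\em Model theoretic algebra}.
\newblock Gordon and Breach, 1989.

\bibitem[M\v{S}12]{MS12}
George~Ciprian Modoi and Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Brown representability often fails for homotopy categories of complexes.
\newblock {\em J. K-Theory}, 9:151--160, 2012.

\bibitem[Nee01]{Nee01}
Amnon Neeman.
\newblock {\em Triangulated categories}, volume 148 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 2001.

\bibitem[Ric97]{Ric97}
Jeremy Rickard.
\newblock Idempotent modules in the stable category.
\newblock {\em J. London Math. Soc. (2)}, 56:149--170, 1997.

\bibitem[\v{S}\v{t}o10]{Sto10}
Jan \v{S}\v{t}ov\'{\i}\v{c}ek.
\newblock Locally well generated homotopy categories of complexes.
\newblock {\em Doc. Math.}, 15:507--525, 2010.

\bibitem[Wal74]{Wal74}
Elbert~A. Walker.
\newblock The groups $P_\beta$.
\newblock In {\em Symposia Mathematica, Vol.~XIII}, pages 245--255. Academic Press, 1974.

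\bibitem[Web85]{Web85}
Cary Webb.
\newblock Decomposition of graded modules.
\newblock {\em Proc. Amer. Math. Soc.}, 94:565--571, 1985.

\end{thebibliography}

\end{document}
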